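# Distribution-free and simultaneous F-screening in linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analysts often examine individual regression coefficients only after the overall $F$-test has rejected. McGough, Witten and Kessler (2025) call this *F-screening*. They give a p-value that controls the Type 1 error conditional on that rejection, provided that the errors are Gaussian and one hypothesis is fixed in advance. We remove both restrictions. Our p-values control the selective Type 1 error in finite samples for every full-rank design and every exchangeable error distribution. A Scheffé-type version controls the selective family-wise error rate over all linear hypotheses. These guarantees are asymptotically free: if the errors are i.i.d. with a finite fourth moment and the largest leverage tends to zero, then our p-values agree asymptotically with their Gaussian counterparts, uniformly over all coefficient vectors and hypotheses. This allows any number $p=o(n)$ of covariates. We also show that neither of the two conditions can be dropped.

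## 1 Introduction

A regression that explains little of the response is usually set aside without a look at its coefficients. The coefficient tests that reach a reader have therefore passed through a filter, and their error rates should be assessed conditional on it.

We consider the fixed-design model
$$Y=\beta_0\mathbf 1+X\beta+\epsilon,\qquad X\in\mathbb R^{n\times p},\tag{1}$$
and the two-step analysis in Box 1.

> **Box 1: F-screening.**
> *Step 1.* Apply the level-$\alpha_0$ $F$-test to the hypothesis $\beta=0$, and stop unless it rejects.
> *Step 2.* Test one or more hypotheses $\beta\in H$, where $H$ is a linear subspace such as $\{b:b_M=0\}$.

The difficulty with standard inference in Step 2 was noted by Olshen (1973). It belongs to conditional selective inference (Fithian, Sun and Taylor, 2017). Heller, Meir and Chatterjee (2019) treat a Gaussian estimator with known covariance, and handle finitely many hypotheses by applying corrections such as Holm's to conditional p-values. McGough, Witten and Kessler (2025), henceforth MWK, treat the $F$-test itself. Their main result, Theorem 2.1, gives exact selective Type 1 error for one prespecified hypothesis under Gaussian errors of unknown variance. They ask whether Gaussianity can be relaxed, and whether the correction of Scheffé (1953) has a selective analogue. We answer both questions.

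Two other lines of work are relevant. Tian and Taylor (2017) and Tibshirani et al. (2018) justify Gaussian selective tests asymptotically, for polyhedral selection events. Lei and Bickel (2021), Wen, Wang and Wang (2022), Guan (2024) and Li, Zhou and Zhang (2026) give finite-sample tests of regression coefficients under exchangeable errors, but their guarantees are unconditional. For the robustness of the unconditional $F$-test, see Calhoun (2011) and Xia et al. (2026). We know of no earlier finite-sample, distribution-free test for Step 2 with a general design.

We make four contributions. Below, $h$ is the largest leverage of the centered design.

1. We give a selective Scheffé correction in closed form, computable from standard regression output (Proposition 2.1).
2. We control the selective Type 1 error, and the selective family-wise error rate over all linear hypotheses, in finite samples and assuming only exchangeable errors (Theorem 3.1).
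3. We bound the distance between our p-values and the Gaussian ones (Theorems 3.2 and 3.3). It vanishes uniformly in $\beta$ and $H$ when $h\to0$ and the errors are i.i.d. with a finite fourth moment. Under the same conditions, the unmodified p-value of MWK is asymptotically exact.
4. We show that the leverage condition and the moment condition are both needed (Proposition 3.1).

The construction combines known devices. It restricts a permutation distribution to the selection event (cf. Freidling, Zhao and Gao, 2024), uses an approximate pivot as the test statistic (Beran, 1988; Chung and Romano, 2013), and maximizes over a confidence set for the nuisance parameters (Berger and Boos, 1994; Dufour, 2006). Validity follows quickly. The main work is to show that the maximization costs nothing asymptotically, even though at some nuisance values the permutation probability of selection is tiny.

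Section 2 treats Gaussian errors, and Section 3 exchangeable errors. Section 4 specializes to ANOVA, and Section 5 discusses limitations. All proofs are in Appendix A.

## 2 Developing simultaneous p-values in Step 2 of F-screening

### 2.1 Preliminaries

Let $J=I-\mathbf 1\mathbf 1^\top/n$ and $V=\{v\in\mathbb R^n:\mathbf 1^\top v=0\}$. We replace $Y,X,\epsilon$ by $JY,JX,J\epsilon$, so that $Y=X\beta+\epsilon\in V$. Centering preserves exchangeability. The terms "i.i.d." and "Gaussian" refer to the errors before centering, and Gaussian errors are always i.i.d.

We assume that $X$ has rank $p\ge2$ and that $\nu=n-p-1\ge1$. Let $P$ be the projection onto $\operatorname{col}(X)$, and put
$$r(y)=y-Py,\qquad h=\max_iP_{ii}.$$
A norm without a subscript is Euclidean. The letter $C$ denotes an absolute constant that may change from line to line.

Let $G_m$ be the distribution function of $\operatorname{Beta}(\nu/2,m/2)$, so that $G_m=1$ on $[1,\infty)$. For $\alpha_0\in(0,1)$, let $\lambda=G_p^{-1}(\alpha_0)$. Step 1 rejects exactly when $Y$ lies in
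$$E=\{y\in V\setminus\{0\}:\Delta(y)\ge0\},\qquad \Delta(y)=\lambda\|y\|^2-\|r(y)\|^2.$$
Whenever we condition on $Y\in E$, we assume that this event has positive probability.

Let $\mathcal H$ be the family of all proper linear subspaces of $\mathbb R^p$, including $\{0\}$. For $H\in\mathcal H$, let $m=p-\dim H$, and let $P_H$ be the projection onto $XH$. For $y\in E$, define
$$p_H(y)=\frac{G_m(U_H)}{G_m(\lambda D_H)},\qquad U_H=\frac{\|r(y)\|^2}{\|y-P_Hy\|^2},\qquad D_H=\frac{\|y\|^2}{\|y-P_Hy\|^2},\tag{2}$$
with $p_H(y)=1$ if $y\in XH$. For $H=\{b:b_M=0\}$, this is the p-value in Proposition 2.1 of MWK, rewritten with the beta distribution. Their Theorem 2.1 states that, for Gaussian errors and $\beta\in H$,
$$\Pr(p_H(Y)\le\alpha\mid Y\in E)=\alpha.\tag{3}$$
The same identity holds for every $H\in\mathcal H$; see (A.3).

### 2.2 A selective Scheffé correction

The *selective family-wise error rate* (FWER) of adjusted p-values $(q_H)$ at level $\alpha$ is
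$$\Pr\big(q_H(Y)\le\alpha\text{ for some }H\in\mathcal H\text{ that contains }\beta\ \big|\ Y\in E\big).$$
If it is controlled, the analyst may choose the hypotheses in Step 2 after seeing the data. Write $\langle b\rangle$ for the span of $b$. In the spirit of the partitioning principle (Finner and Strassburger, 2002), define
$$q_H(y)=\sup_{b\in H}p_{\langle b\rangle}(y).$$

**Proposition 2.1.** *For $y\in E$ with $r(y)\neq0$, put $R^2=\|Py\|^2/\|y\|^2$ and $\rho=(1-R^2)/\lambda$. Then, for $H\ne\{0\}$,*
$$q_H(y)=\max\left\{\frac{G_p(1-R^2)}{\alpha_0},\ \frac{G_{p-1}(U_H)}{G_{p-1}(U_H/\rho)}\right\}\le\frac{G_p(U_H)}{\alpha_0}.\tag{4}$$
*Under Gaussian errors, the selective FWER of $(q_H)$ is at most $\alpha$. It equals $\alpha$ at $\beta=0$, even if only hyperplanes $H$ are tested.*

If $F_H$ is the usual $F$-statistic for $H$, then $U_H=(1+mF_H/\nu)^{-1}$. Thus (4) can be evaluated without the raw data.

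The classical Scheffé p-value is $G_p(U_H)$. The inequality in (4) therefore says that $q_H$ rejects whenever Scheffé's method at level $\alpha\alpha_0$ does. When $\rho\le U_H$, the second term in the maximum is $G_{p-1}(U_H)$. This is the p-value in the modified method of Scheffé (1970), with no penalty for selection.

## 3 Developing distribution-free p-values in Step 2 of F-screening

### 3.1 A conditional permutation approach

For $b\in\mathbb R^p$ and a permutation $\pi$ of the coordinates, let $y^{b,\pi}=Xb+\pi(y-Xb)$. For a statistic $T$ whose small values are significant, and for $y\in E$, put
$$\operatorname{perm}_b[T](y)=\frac{\#\{\pi:y^{b,\pi}\in E,\ T(y^{b,\pi})\le T(y)\}}{\#\{\pi:y^{b,\pi}\in E\}}.$$

Maximizing $\operatorname{perm}_b[p_H]$ over $b\in H$ would already give a valid p-value. However, for some $b$ the vector $y-Xb$ is dominated by a few coordinates, and its permutation distribution need not resemble the Gaussian one. We screen out such $b$ with the statistic
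$$S_b(y)=\max\left\{\frac{\|r(y)\|_4}{\|y-Xb\|_4},\ \frac{\|y-Xb\|_4^2}{\Delta(y)+\|Xb\|^2}\right\},$$
where a ratio with zero denominator is $\infty$. The first ratio is small when $b$ implies large errors that do not appear in the residuals. When the second is also small, selection cannot account for their absence (Lemma A.5).

Fix $\gamma\in(0,1)$, and let $\Gamma(y)=\{b:\operatorname{perm}_b[S_b](y)>\gamma\}$. Define
$$p_H^*(y)=\max\Big\{p_H(y),\ \gamma+\sup_{b\in H\cap\Gamma(y)}\operatorname{perm}_b[p_H](y)\Big\}\wedge1,\tag{5}$$
$$q_H^*(y)=\max\Big\{q_H(y),\ \gamma+\sup_{b\in H\cap\Gamma(y)}\operatorname{perm}_b[p_{\langle b\rangle}](y)\Big\}\wedge1,\tag{6}$$
with $\sup\emptyset=0$. We take the probability space to be complete, so that these suprema are measurable.

**Theorem 3.1.** *Suppose that the errors in (1) are exchangeable. For every $X$, $\beta$ and $\alpha\in(0,1)$:*

*(i) $\Pr(p^*_H(Y)\le\alpha\mid Y\in E)\le\alpha$ for every $H\in\mathcal H$ that contains $\beta$;*

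*(ii) the selective FWER of $(q_H^*)$ is at most $\alpha$.*

No moments, continuity or independence are required. In particular, the $F$-test in Step 1 need not have level $\alpha_0$.

### 3.2 The cost of dropping Gaussianity

For $v\in V$, let $\kappa(v)=n\|v\|_4^4/\|v\|^4\ge1$ be its sample kurtosis, with $\kappa(0)=\infty$. We use the following observable proxy for $\kappa(\epsilon)$, which is $\infty$ if $r(y)=0$:
$$\hat\kappa(y)=\frac{n}{\|r(y)\|^4}\max\Big\{\|r(y)\|_4^4,\ \|y\|_4^4\,\mathbb I\{\Delta(y)<160\|y\|_4^2\}\Big\}.$$
The first bound is deterministic.

**Theorem 3.2.** *For every $y\in E$ and $H\in\mathcal H$, both $p_H^*(y)-p_H(y)$ and $q_H^*(y)-q_H(y)$ lie between $0$ and*
$$\gamma+C\alpha_0^{-1}\big(h\hat\kappa(y)+h/\gamma\big)^{1/48}.\tag{7}$$

Consequently, adding (7) to the closed forms (2) and (4) also gives finite-sample guarantees, with no permutations to enumerate. The next result shows that the cost is controlled by the errors alone, however strong or concentrated the signal is.

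**Theorem 3.3.** *Suppose that the errors are exchangeable, and put*
$$\delta=\mathbb E\min\{1,h\kappa(\epsilon)\},\qquad \Lambda=\gamma+C\alpha_0^{-2}(\delta+h/\gamma)^{1/48}.$$
*The following hold for every $\beta\in\mathbb R^p$ and $\alpha\in(0,1)$.*

*(i) If $\beta\in H$, then $|\Pr(p_H\le\alpha\mid Y\in E)-\alpha|\le C\alpha_0^{-1}\delta^{1/48}$. The selective FWER of $(q_H)$ is at most $\alpha+C\alpha_0^{-1}\delta^{1/48}$.*

*(ii) $\mathbb E\big[\sup_{H\in\mathcal H}\max\{p_H^*-p_H,\ q_H^*-q_H\}\ \big|\ Y\in E\big]\le\Lambda$.*

*(iii) If the errors are Gaussian, then for every $H\in\mathcal H$, true or false,*
$$0\le\Pr(p_H\le\alpha\mid Y\in E)-\Pr(p^*_H\le\alpha\mid Y\in E)\le2\sqrt{\Lambda/\alpha}.$$

**Corollary 3.1.** *Fix $\alpha_0$ and $\alpha$. Let the errors be i.i.d. from a nondegenerate law with a finite fourth moment. Take any sequence of designs with $h\to0$, and set $\gamma=\sqrt h$. Then $\delta\to0$ and $\Lambda\to0$. The selective Type 1 errors of both $p_H$ and $p_H^*$ converge to $\alpha$, uniformly over $H\in\mathcal H$ and $\beta\in H$. If $nh$ is bounded, a finite variance suffices.*

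Thus $p^*_H$ is always valid and asymptotically attains the equality (3). Under Gaussian errors, its power differs from that of the MWK test by $o(1)$, uniformly over all alternatives.

### 3.3 Necessity of the conditions

Huber (1973) showed that vanishing leverage characterizes the asymptotic normality of all least squares contrasts under non-Gaussian errors. The same condition marks the boundary here.

**Proposition 3.1.** *Fix $\alpha_0$.*

*(i) Take any sequence of designs with $\nu\to\infty$ and $h$ bounded away from $0$. There are i.i.d. bounded symmetric errors, a level $\alpha\in(0,1/2)$, hyperplanes $H_n$ and vectors $\beta_n\in H_n$ such that $\liminf\Pr(p_{H_n}\le\alpha\mid Y\in E)\ge2\alpha$.*

*(ii) Take any $\alpha\in(0,1)$, and i.i.d. errors from any law with finite variance and infinite fourth moment. There are designs with $h\to0$ such that $\Pr(p_{\{0\}}\le\alpha\mid Y\in E)\to1$ when $\beta=0$.*

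*(iii) Take a one-way layout with $k$ groups of size two, and suppose that $\lambda\le1/2$, as holds for $\alpha_0<1/2$ and large $k$. Let $\Pr_{j,t}$ denote standard Gaussian errors, with mean $t$ in group $j$ and mean $0$ elsewhere. Every test of $\beta=0$ that has selective level $\alpha$ for all exchangeable errors satisfies*
$$\limsup_{t\to\infty}\ \min_j\ {\Pr}_{j,t}(\text{reject}\mid Y\in E)\le\alpha.$$
*In contrast, the power of $p_{\{0\}}$ tends to $1$.*

In cases (i) and (ii), no valid p-value can be asymptotically equal to $p_H$. In case (iii), where $h\approx1/2$, every distribution-free test loses power even when the errors are Gaussian.

## 4 The special case of ANOVA

Consider $K\ge3$ groups of sizes $n_1,\dots,n_K$. Then $p=K-1$ and $h=1/\min_kn_k-1/n$. Corollary 3.1 therefore applies as soon as the smallest group size diverges, whatever the number of groups or their imbalance.

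Let SSB and SSW be the between-group and within-group sums of squares. To compare groups $k$ and $l$, with sample means $\hat\mu_k$ and $\hat\mu_l$, evaluate (4) at
$$R^2=\frac{\mathrm{SSB}}{\mathrm{SSB}+\mathrm{SSW}},\qquad U_H=\frac{\mathrm{SSW}}{\mathrm{SSW}+(\hat\mu_k-\hat\mu_l)^2/(n_k^{-1}+n_l^{-1})}.$$
A table of group sizes, means and standard deviations thus suffices to correct for screening and multiplicity together. The correction is valid in finite samples for Gaussian errors, and asymptotically under the conditions of Corollary 3.1.

## 5 Discussion

We have shown that valid inference after F-screening requires neither Gaussian errors nor a prespecified hypothesis. Unlike (3), our finite-sample guarantee is an inequality, and equality is recovered only in the limit. Several questions remain.

- **Computation.** Definitions (5) and (6) involve all permutations and a nonconvex maximization. We do not give an efficient algorithm for them, and we report no numerical study.
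- **Rates.** We have not optimized the exponent $1/48$ or the constants. The bound (7) establishes asymptotic equivalence, but is too crude to use at practical sample sizes.
- **Other models.** Heteroskedastic errors and generalized linear models are not covered. Proposition 3.1 also leaves room for equivalence for particular hypotheses when $p$ is proportional to $n$.

## Appendix A: Proofs of the results in Sections 2 and 3

Call $e\in V$ *standardized* if $\|e\|^2=n$. Unless stated otherwise, $\pi$ is a uniformly random permutation, and $\pi e$ has the entry $e_k$ at position $\pi(k)$. We write $\mathbf 1_i$ for the $i$th coordinate vector.

We have $2\le p\le nh$ and $|P_{ij}|\le h$. For $w\in\operatorname{col}(X)$, the identity $w_i=(P\mathbf 1_i)^\top w$ gives
$$\|w\|_\infty^2\le h\|w\|^2,\qquad \|w\|_4^2\le\sqrt h\,\|w\|^2.\tag{A.1}$$
If $A$ is symmetric and $A=PAP$, then
$$\sum_jA_{ij}^2\le h\|A\|_F^2,\qquad|A_{ij}|\le h\|A\|_F,\qquad\frac{(\operatorname{tr}A)^2}{n}\le\sum_iA_{ii}^2\le h\|A\|_F^2.\tag{A.2}$$
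These follow from $\|P\mathbf 1_i\|^2\le h$. For the last inequality, use $A_{ii}^2=\langle P\mathbf 1_i,A\mathbf 1_i\rangle^2\le h\sum_jA_{ij}^2$.

### A.1 Comparing permutations with rotations

**Lemma A.1.** *Let $a,a',w\in V$, and let $A=PAP$ be symmetric. Then $\mathbb E(w^\top\pi a)^2=\|w\|^2\|a\|^2/(n-1)$, and*
$$\mathbb E\Big((\pi a)^\top A(\pi a')-\frac{\operatorname{tr}A}{n}\,a^\top a'\Big)^2\le C\|A\|_F^2\Big(\frac{\|a\|^2\|a'\|^2}{n^2}+\frac hn\sum_k(a_ka_k')^2\Big).$$

*Proof.* For any vectors $v,v'$, we have $\operatorname{Var}(v^\top\pi v')=\|Jv\|^2\|Jv'\|^2/(n-1)$. This gives the first claim. With (A.2), it also bounds the variance of the diagonal part of $(\pi a)^\top A(\pi a')$ by the second term above. The mean of that part is $(\operatorname{tr}A)a^\top a'/n$.

It remains to bound the second moment of the off-diagonal part. For a symmetric matrix $B$ with zero diagonal and row sums $s_i$, define the following sums over distinct indices:
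$$N_2(B)=\sum B_{ij}^2,\qquad N_3(B)=\sum B_{ij}B_{ik}=\sum_is_i^2-N_2(B),$$
$$N_4(B)=\sum B_{ij}B_{kl}=\Big(\sum_is_i\Big)^2-4N_3(B)-2N_2(B).$$
Let $B$ and $F$ be the off-diagonal parts of $A$ and $(aa'^\top+a'a^\top)/2$. Expanding the square shows that the required second moment is
$$\frac{2N_2(B)N_2(F)}{(n)_2}+\frac{4N_3(B)N_3(F)}{(n)_3}+\frac{N_4(B)N_4(F)}{(n)_4},$$
where $(n)_j$ is the falling factorial.

The row sums of $B$ are $-A_{ii}$, so $N_2(B),|N_3(B)|\le\|A\|_F^2$ and $|N_4(B)|\le(n+6)\|A\|_F^2$. The row sums of $F$ are $-a_ka_k'$, so each $|N_j(F)|\le7\|a\|^2\|a'\|^2$. Since $n\ge4$, the claim follows. ∎

From now on, $z$ is uniform on the sphere of radius $\sqrt n$ in $V$.

**Lemma A.2.** *Let $e$ be standardized, and put $\eta=h\kappa(e)$. For $l=1,2$, let $Q_l(x)=x^\top A_lx+w_l^\top x$, where $A_l=PA_lP$ is symmetric and $w_l\in\operatorname{col}(X)$. For all $t_1,t_2\in\mathbb R$,*
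$$\big|\Pr(Q_l(\pi e)\le t_l,\ l=1,2)-\Pr(Q_l(z)\le t_l,\ l=1,2)\big|\le C\eta^{1/24}.$$

*Proof.* Write $\kappa=\kappa(e)$, and assume $\eta\le1$. Discard any $Q_l$ that is identically zero, and scale the others so that $\|A_l\|_F^2+\|w_l\|^2=1$. We omit $l$ in estimates that apply to each polynomial. We first compare $\pi e$ with $g\sim N(0,I_n)$.

*Step 1: coupling with an i.i.d. sample.* This step follows Hájek (1961). Sort $e$ increasingly. Let $e'$ be a sorted sample of size $n$, drawn with replacement from the entries of $e$ independently of $\pi$. Then $\xi=\pi e'$ has i.i.d. entries with mean $0$, variance $1$ and fourth moment $\kappa$.

Let $\phi(s)=s|s|$, so that $(s-t)^2\le2|\phi(s)-\phi(t)|$. Let $F$ and $F'$ be the empirical distribution functions of the $\phi(e_k)$ and the $\phi(e'_k)$. Since both vectors are sorted,
$$\frac{\mathbb E\|e-e'\|^2}{n}\le2\,\mathbb E\int|F'-F|\le\frac2{\sqrt n}\int\sqrt{F(1-F)}\le\frac{2\sqrt2\,\|e\|_\infty}{\sqrt n}\le3\eta^{1/4}.$$
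The third inequality is Cauchy–Schwarz: $F(1-F)$ vanishes outside an interval of length $2\|e\|_\infty^2$, and its integral is at most $\mathbb E|\phi(\xi_1)|=1$. The last uses $\|e\|_\infty^4\le n\kappa$ and $1/n\le h$.

Put $a=e-Je'$ and $a'=e+Je'$. Since $Q(\xi)=Q(J\xi)$,
$$Q(\pi e)-Q(\xi)=(\pi a)^\top A(\pi a')+w^\top\pi a.$$
Moreover,
$$\mathbb E\|a\|^2\le3n\eta^{1/4},\quad\mathbb E\|a'\|^2\le4n,\quad\mathbb E\sum_k(a_ka'_k)^2\le17n\kappa,\quad\mathbb E|a^\top a'|\le\sqrt{n\kappa}+1.$$
Here we used $a_ka_k'=e_k^2-(Je')_k^2$ and $\|Je'\|_4\le2\|e'\|_4$. Apply Lemma A.1 given $e'$, and use $|\operatorname{tr}A|\le\sqrt{nh}$. This yields
$$\mathbb E|Q(\pi e)-Q(\xi)|\le C(\eta^{1/8}+\eta^{1/2})\le C\eta^{1/8}.$$

*Step 2: Lindeberg replacement.* This step follows Rotar' (1979) and Mossel, O'Donnell and Oleszkiewicz (2010). The polynomial $M(v)=Q(v)-\sum_iA_{ii}(v_i^2-1)$ is affine in each coordinate. By (A.2), $\mathbb E|Q-M|\le C\eta^{1/2}$ at both $\xi$ and $g$.

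Let $I_i=w_i^2+\sum_jA_{ij}^2$, so that $I_i\le h$ and $\sum_iI_i=1$. Suppose that $v$ has independent entries, each distributed as $\xi_1$ or $g_1$. Then $\partial_iM(v)=w_i+2\sum_{j\ne i}A_{ij}v_j$ satisfies
$$\mathbb E(\partial_iM)^2\le4I_i,\qquad\mathbb E(\partial_iM)^4\le C(I_i^2+\kappa h^2I_i)\le ChI_i.$$
Hence $\mathbb E|\partial_iM|^3\le C\sqrt h\,I_i$. Also, $\mathbb E|\xi_i|^3\le\sqrt\kappa$.

Let $\psi:\mathbb R^2\to[0,1]$ have $j$th derivatives bounded by $C\theta^{-j}$ for $j\le3$. Replace $\xi_i$ by $g_i$ one coordinate at a time in $\psi(M_1,M_2)$. The Taylor terms of order at most two cancel in expectation, and the remainders sum to at most $C\eta^{1/2}\theta^{-3}$. Together with Step 1, this gives
$$|\mathbb E\psi(Q_1(\pi e),Q_2(\pi e))-\mathbb E\psi(Q_1(g),Q_2(g))|\le C(\eta^{1/8}\theta^{-1}+\eta^{1/2}\theta^{-3}).$$

*Step 3: removing the smoothing.* By Carbery and Wright (2001, Theorem 8), every nonzero polynomial $f$ of degree at most two satisfies
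$$\Pr\big(|f(g)|\le\theta\,(\mathbb Ef(g)^2)^{1/2}\big)\le C\sqrt\theta.$$
Since $\operatorname{Var}Q(g)\ge1$, we get $\Pr(|Q(g)-t|\le\theta)\le C\sqrt\theta$ for all $t$. Approximate the indicator of $(-\infty,t_1]\times(-\infty,t_2]$ from above and below by functions $\psi$ with transition width $\theta=\eta^{1/12}$. This proves the lemma with $g$ in place of $z$.

Finally, given its sorted entries, $z$ is a uniform permutation of a standardized vector, and $\mathbb E\kappa(z)=3(n-1)/(n+1)\le3$. By the bound just proved and Jensen's inequality, the discrepancy between $z$ and $g$ is at most $Ch^{1/24}\le C\eta^{1/24}$. ∎

**Lemma A.3.** *Let $H\in\mathcal H$, $\mu\in XH$ and $e\in V$. Put $y=\mu+\pi e$ and $\eta=\min\{1,h\kappa(e)\}$. For all $t\in[0,1]$,*
$$|\Pr(y\in E,\ p_H(y)\le t)-t\Pr(y\in E)|\le C\eta^{1/48},\qquad\Pr(y\in E)\ge\alpha_0-C\eta^{1/48}.$$

*Proof.* Outside $XH$, the event $\{y\in E,\ p_H\le t\}$ equals
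$$\mathcal R_t=\{G_m(U_H)\le t\,G_m(\lambda D_H)\}.$$
In particular, $E$ agrees with $\mathcal R_1$ there.

*The spherical case.* Write $\Pr^\circ$ for the law of $y=\mu+z$. Then $D_H$ is a function of $P_Hz$. Given $P_Hz$, the vector $z-P_Hz$ is uniform on a sphere in a space of dimension $\nu+m$. So $G_m(U_H)$ is uniform and independent of $D_H$, and
$${\Pr}^\circ(\mathcal R_t)=t\,{\Pr}^\circ(E).\tag{A.3}$$
This is essentially the argument of MWK. Rescaling and mixing over the radius gives (3).

For the rest of the proof we may assume that $\eta\le1/4$, which forces $\nu\ge2$. By scaling, we may also assume that $e$ is standardized. The density of $u=Pz$ is proportional to $(n-\|u\|^2)^{(\nu-2)/2}$ on the ball of radius $\sqrt n$, so it is radially nonincreasing. Furthermore,
$$\Delta(\mu+z)=\|u+\lambda\mu\|^2+\lambda(1-\lambda)\|\mu\|^2-(1-\lambda)n.$$
Thus $\Delta<0$ confines $u$ to a ball of radius $\sqrt{(1-\lambda)n}$. The centered ball of that radius has the largest probability, namely $1-\alpha_0$. Hence $\Pr^\circ(E)\ge\alpha_0$.

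*The comparison.* For standardized $x$ and $y=\mu+x$, the event $\{r(y)=0\}$ equals $\{\|Px\|^2\ge n\}$ and contains $\{y\in XH\}$. It is null under $\Pr^\circ$. By Lemma A.2, we may discard it at a cost of $C\eta^{1/24}$. On its complement,
$$U_H\le s\iff n-\|Px\|^2\le s(n-\|P_Hx\|^2),$$
$$D_H\ge v\iff v(n-\|P_Hx\|^2)\le\|\mu\|^2+2\mu^\top x+n.$$
Lemma A.2 therefore shows that $\Pr$ and $\Pr^\circ$ differ by at most $C\eta^{1/24}$ on each rectangle $\{s<U_H\le s',\ D_H\ge v\}$.

For an integer $k\geq1$, the event $\mathcal R_t$ contains
$$\bigcup_{j=1}^k\Big\{\tfrac{j-1}k<G_m(U_H)\le\tfrac jk,\ \ t\,G_m(\lambda D_H)\ge\tfrac jk\Big\}.$$
It is contained in the same union with the last $j/k$ replaced by $(j-1)/k$. Each union consists of at most $k$ disjoint rectangles. By independence, their $\Pr^\circ$-probabilities differ by at most $1/k$. Hence
$$|\Pr(\mathcal R_t)-{\Pr}^\circ(\mathcal R_t)|\le1/k+Ck\eta^{1/24}.$$
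Take $k=\lceil\eta^{-1/48}\rceil$, and apply this bound at $t$ and at $1$. Both claims now follow from (A.3) and $\Pr^\circ(E)\ge\alpha_0$. ∎

### A.2 Selection rarely hides large errors

In this subsection we assume $h\le c_0\alpha_0$, where $c_0>0$ is a sufficiently small absolute constant. The vector $e$ is standardized, and
$$\kappa=\kappa(e),\qquad L=\|e\|_4^2=\sqrt{n\kappa},\qquad x=\pi e,\qquad\mu=Xb,\qquad y=\mu+x.$$
Note that $L\ge\sqrt n\ge h^{-1/2}$.

**Lemma A.4.** *With probability at least $1-C\sqrt h$, both $\Delta(y)\ge\|\mu\|^2/4-L/8$ and $\hat\kappa(y)\le144\kappa$.*

*Proof.* We have
$$\Delta(y)=\lambda\|\mu\|^2+2\lambda\mu^\top x+(\|Px\|^2-p)-(n(1-\lambda)-p).$$
We bound the last three terms.

- The number $1-\lambda$ is the upper $\alpha_0$-quantile of $\operatorname{Beta}(p/2,\nu/2)$. That law has mean $p/(n-1)$ and variance at most $2p/(n-1)^2$. Chebyshev's inequality gives $n(1-\lambda)-p\le C\sqrt{nh/\alpha_0}\le L/24$. It also gives $\lambda\ge1/2$.
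- By Lemma A.1, $\mathbb E(\|Px\|^2-p)^2\le Cp(1+h\kappa)\le ChL^2$. So $\|Px\|^2-p\ge-L/24$, except with probability $Ch$.
- For $\mu\ne0$, we have $2|\mu^\top x|\le\|\mu\|^2/4+4(\mu^\top x)^2/\|\mu\|^2$. The last term has mean at most $8$, so it exceeds $L/24$ with probability at most $C\sqrt h$.

This proves the bound on $\Delta(y)$.

Next, apply Lemma A.1 with $A=(P\mathbf 1_i)(P\mathbf 1_i)^\top$. It gives $\mathbb E(Px)_i^4\le Ch^2\kappa$, and so $\mathbb E\|Px\|_4^4\le Ch^2L^2$. Also, $\mathbb E\|Px\|^2\le2nh$. By Markov's inequality, except with probability $Ch$,
$$\|r(y)\|_4^2\le4L,\qquad\|r(y)\|^2\ge n/2.$$
By (A.1) and the bound on $\Delta(y)$,
$$\|y\|_4^2\le2L+2\sqrt h\,\|\mu\|^2\le3L+8\sqrt h\,\Delta(y).$$
If $\Delta(y)<160\|y\|_4^2$, this forces $\|y\|_4^2\le6L$, because $h$ is small. Hence $\hat\kappa(y)\le36nL^2/(n/2)^2=144\kappa$. ∎

The next lemma bounds a conditional probability without a general lower bound on $\Pr(y\in E)$. Its proof is a switching argument of the kind used in combinatorial enumeration.

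**Lemma A.5.** $\Pr\big(y\in E,\ S_b(y)\le1/40\big)\le(230/\kappa)\Pr(y\in E)$.

*Proof.* Let $\mathcal A$ be the set of permutations for which $y\in E$ and $S_b(y)\le1/40$. Let $\mathcal B$ be any set that contains $\mathcal A$ and every permutation one transposition away from $\mathcal A$. We first show that
$$|\mathcal A|\le(115/\kappa)\,|\mathcal B|.\tag{A.4}$$

Give the index $k$ the weight $\omega_k=e_k^4/(n\kappa)$, so that the weights sum to one. Call $k$ *hidden in* $\pi$ if
$$e_k^2>\kappa/2\quad\text{and}\quad|r(\pi e)_{\pi(k)}|\le|e_k|/2.$$
The indices that violate the first condition have total weight at most $1/2$. For $\pi\in\mathcal A$, those that violate the second have total weight at most $16\|r(\pi e)\|_4^4/\|e\|_4^4\le1/16$. So the indices hidden in any $\pi\in\mathcal A$ have total weight at least $7/16$.

Let $\pi^{k,i}$ be obtained from $\pi$ by exchanging index $k$ with the occupant of position $i$. For fixed $k$, the map $(\pi,i)\mapsto(\pi^{k,i},\pi(k))$ is an involution. Therefore
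$$\tfrac7{16}\,n|\mathcal A|\le\sum_k\omega_k\,\#\{(\pi,i):\pi\in\mathcal A,\ k\text{ hidden in }\pi\}\le\sum_k\omega_k\,\#\{(\sigma,i):\sigma\in\mathcal B,\ k\text{ hidden in }\sigma^{k,i}\}.$$

Fix $\sigma$ and $k$, and put $v=\sigma e$ and $v'=\sigma^{k,i}e=v+(e_k-v_i)(\mathbf 1_i-\mathbf 1_{\sigma(k)})$. If $k$ is hidden in $\sigma^{k,i}$, then
$$|e_k|/2\le|(Pv')_i|\le|(Pv)_i|+2h(|e_k|+|v_i|).$$
Since $h\le1/8$, it follows that $|(Pv)_i|+|v_i|/4\ge|e_k|/4$. The squares of the left side sum over $i$ to at most $25n/16$. So at most $25n/e_k^2\le50n/\kappa$ positions $i$ qualify. This proves (A.4).

We now choose $\mathcal B$.

*Case 1: $\|\mu\|^2\ge L$.* Lemma A.4 gives $\Pr(y\in E)\ge1/2$. Take $\mathcal B$ to be the set of all permutations.

*Case 2: $\|\mu\|^2<L$.* For $\pi\in\mathcal A$, the definition of $S_b$ gives $\Delta(y)\ge39L$ and
$$\|\lambda y-r(y)\|_\infty\le\|\mu\|+\|x\|_4+\|r(y)\|_4\le3\sqrt L.$$
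A transposition changes $y$ by a vector $d\in V$ with $\|d\|_1\le4\sqrt L$ and $\|d\|^2\le8L$. Hence
$$\Delta(y+d)=\Delta(y)+2d^\top(\lambda y-r(y))+\Delta(d)\ge39L-24L-8L>0.$$
We may therefore take $\mathcal B=\{\pi:\mu+\pi e\in E\}$.

In both cases, (A.4) gives the result. ∎

### A.3 Proof of Proposition 2.1

Let $f_m(u)=G_m(u)/G_m(u/\rho)$, and note that $0<\rho\le1$. Since $\lambda D_H=U_H/\rho$, we have $p_H=f_m(U_H)$. In particular, $p_{\{0\}}=f_p(1-R^2)=G_p(1-R^2)/\alpha_0$.

For $m\ge2$, the function $f_m$ is nondecreasing on $(0,1]$. This is clear on $[\rho,1]$. For the interval $(0,\rho)$, observe that
$$\frac{G_m(u)}{uG_m'(u)}=\int_0^1s^{\nu/2-1}\Big(\frac{1-su}{1-u}\Big)^{m/2-1}ds$$
is nondecreasing in $u$. So $\ell(u)=uG_m'(u)/G_m(u)$ is nonincreasing, and $u(\log f_m)'(u)=\ell(u)-\ell(u/\rho)\ge0$.

Every line $H'\subseteq H$ has $U_{H'}\le U_H$, with equality if $P_Hy\in XH'$. So the largest p-value among these lines is $f_{p-1}(U_H)$. For $p=2$ no monotonicity is needed, because $H$ is itself a line. This proves the equality in (4).

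The density ratio $G_p'/G_{p-1}'$ is decreasing, so $G_p/G_{p-1}$ is nonincreasing. Hence $f_{p-1}\le f_p$. Since $U_H\ge1-R^2=\lambda\rho$, the inequality in (4) follows.

If $\beta\in H$, then $q_H\ge p_{\langle\beta\rangle}$, so (3) bounds the selective FWER by $\alpha$. There is always a hyperplane $H$ with $P_Hy=0$. For it, $U_H=1-R^2$, and so $q_H=p_{\{0\}}$. At $\beta=0$, a false rejection therefore occurs exactly when $p_{\{0\}}\le\alpha$. By (3), this has conditional probability $\alpha$. ∎

### A.4 Proof of Theorem 3.1

By exchangeability, $Y$ has the same law as $Y'=X\beta+\pi\epsilon$, where $\pi$ is independent of $\epsilon$. Condition on $\epsilon$ and on $Y'\in E$. For any statistic $T$, we then have $\operatorname{perm}_\beta[T](Y')=F(T(Y'))$, where $F$ is the conditional distribution function of $T(Y')$. Consequently,
$$\Pr(\operatorname{perm}_\beta[T](Y)\le t\mid Y\in E)\le t\qquad\text{for all }t\ge0.\tag{A.5}$$

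If $\alpha<\gamma$, nothing is rejected. Suppose that $\alpha\ge\gamma$.

For (i), the event $p_H^*\le\alpha$ implies that $\beta\notin\Gamma(Y)$ or $\operatorname{perm}_\beta[p_H](Y)\le\alpha-\gamma$. By (A.5), these events have conditional probabilities at most $\gamma$ and $\alpha-\gamma$.

For (ii), suppose that $q_H^*\le\alpha$ for some $H$ containing $\beta$. Then $\beta\notin\Gamma(Y)$ or $\operatorname{perm}_\beta[p_{\langle\beta\rangle}](Y)\le\alpha-\gamma$. Neither event depends on $H$, so the same bound applies. ∎

### A.5 Proof of Theorem 3.2

The lower bounds hold by definition. For the upper bounds, we may assume that $r(y)\ne0$ and $h\le c_0\alpha_0$, since otherwise (7) exceeds $1$ for a suitable $C$.

Let $b\in\Gamma(y)$ and $e=y-Xb$, and note that $\|e\|\ge\|r(y)\|>0$. We claim that
$$\kappa(e)\le C\max\{\hat\kappa(y),1/\gamma\}.\tag{A.6}$$
At least one of the following three cases holds.

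- *$S_b(y)\le1/40$.* Rescale $(y,b)$ so that $e$ is standardized. Lemma A.5 gives $\gamma<\operatorname{perm}_b[S_b](y)\le230/\kappa(e)$.
- *$\|e\|_4<40\|r(y)\|_4$.* Then $\kappa(e)\le40^4\hat\kappa(y)$.
- *$\Delta(y)+\|Xb\|^2<40\|e\|_4^2$.* By (A.1), $\|Xb\|_4^2\le40\sqrt h\,\|e\|_4^2\le\|e\|_4^2/4$. So $\|e\|_4\le2\|y\|_4$, and $\Delta(y)<160\|y\|_4^2$. Hence $\kappa(e)\le16\hat\kappa(y)$.

This proves (A.6).

Now let $H'\in\mathcal H$ contain $b$, and apply Lemma A.3 with $\mu=Xb$ and $t=p_{H'}(y)$. If the error term there is at most $\alpha_0/2$, then the permutation probability of $E$ is at least $\alpha_0/2$. Dividing by it gives
$$\operatorname{perm}_b[p_{H'}](y)\le p_{H'}(y)+C\alpha_0^{-1}(h\kappa(e))^{1/48}.$$
Otherwise this inequality is trivial for a suitable $C$.

For $b\in H\cap\Gamma(y)$, take $H'=H$ in (5). In (6), take $H'=\langle b\rangle$ and use $p_{\langle b\rangle}\le q_H$. Substituting (A.6) completes the proof. ∎

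### A.6 Proofs of Theorem 3.3 and Corollary 3.1

Given its sorted entries, $\epsilon$ is a uniform permutation of them. Lemmas A.3 and A.4 therefore apply conditionally, with $\mu=X\beta$.

*Part (i).* Average Lemma A.3 and use Jensen's inequality. For every $H$ containing $\beta$,
$$|\Pr(Y\in E,\ p_H\le\alpha)-\alpha\Pr(Y\in E)|\le C\delta^{1/48},\qquad\Pr(Y\in E)\ge\alpha_0-C\delta^{1/48}.$$
The second bound holds for every $\beta$, since we may take $H=\langle\beta\rangle$. We may thus assume that $\Pr(Y\in E)\ge\alpha_0/2$, because otherwise the theorem is trivial. Division gives the first claim. The second follows from $q_H\ge p_{\langle\beta\rangle}$.

*Part (ii).* We may again assume that $h\le c_0\alpha_0$. Let $\Xi\le1$ be the supremum in the statement. By Lemma A.4, $\hat\kappa(Y)\le144\kappa(\epsilon)$, except with probability $C\sqrt h$. Theorem 3.2 and Jensen's inequality give
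$$\mathbb E[\Xi\,\mathbb I\{Y\in E\}]\le\gamma\Pr(Y\in E)+C\alpha_0^{-1}(\delta+h/\gamma)^{1/48}+C\sqrt h.$$
Divide by $\Pr(Y\in E)\ge\alpha_0/2$.

*Part (iii).* Let $\sigma^2$ be the error variance, and put $\theta=(P-P_H)X\beta$. Condition on $P_HY$ and $T=\|Y-P_HY\|$, which fixes $D_H$. The vector $Y-P_HY$ then has density proportional to $v\mapsto\exp(\theta^\top v/\sigma^2)$ on its sphere. So the density of $U_H$ relative to $\operatorname{Beta}(\nu/2,m/2)$ is proportional to
$$u\mapsto\mathbb E\cosh\big(T\sqrt{1-u}\;\theta^\top\omega/\sigma^2\big),$$
where $\omega$ is a uniform unit vector in the range of $P-P_H$. This function is nonincreasing in $u$.

It follows that, given $Y\in E$, the p-value $p_H$ has a nonincreasing density on $[0,1]$. By part (ii) and Markov's inequality, for $0<t<\alpha$,
$$\Pr(p_H\le\alpha<p_H^*\mid Y\in E)\le\Pr(\alpha-t<p_H\le\alpha\mid Y\in E)+\frac{\Lambda}{t}\le\frac t\alpha+\frac\Lambda t.$$
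Take $t=\sqrt{\alpha\Lambda}$ if $\Lambda<\alpha$. Otherwise the claim is trivial. ∎

*Proof of Corollary 3.1.* With a finite fourth moment, $\kappa(\epsilon)$ converges in probability to a finite limit, so $\delta\to0$. With a finite variance and bounded $nh$, we have $h\kappa(\epsilon)\le nh\max_i\epsilon_i^2/\|\epsilon\|^2\to0$ in probability, so again $\delta\to0$. In both cases $\Lambda\to0$.

The claim for $p_H$ is Theorem 3.3(i). For $p^*_H$, combine it with Theorem 3.1 and the bound
$$\Pr(p_H^*\le\alpha\mid Y\in E)\ge\Pr(p_H\le\alpha-\sqrt\Lambda\mid Y\in E)-\sqrt\Lambda.\qquad∎$$

### A.7 Proof of Proposition 3.1

Write $\tilde\epsilon$ for the errors before centering.

*Part (i).* Suppose that $h\ge h_0>0$, and choose $i$ with $P_{ii}=h$. The unit vector $a=P\mathbf 1_i/\sqrt h$ has $a_i=\sqrt h$. Take $H_n=\{b:a^\top Xb=0\}$.

Let each $\tilde\epsilon_j$ equal $\pm\theta^{-1/2}$ with probability $\theta/2$ each, and $0$ otherwise. Since the errors are bounded, we can choose $\beta_n\in H_n$ so large that $\lambda\|Y\|^2>\|\epsilon\|^2$ always. Then $Y\in E$ always. When $r(Y)\ne0$, the p-value $p_{H_n}$ is the two-sided $t$-test p-value of $a^\top\tilde\epsilon/(\|r(Y)\|^2/\nu)^{1/2}$.

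The variable $\|r(Y)\|^2/\nu$ has mean $1$ and variance at most $(2+1/\theta)/\nu$, so it tends to $1$ in probability. By symmetry,
$$\Pr\big(|a^\top\tilde\epsilon|\ge\sqrt{h_0/\theta}\big)\ge\theta/2.$$
Take $\alpha=2\Phi(-\tfrac12\sqrt{h_0/\theta})$, where $\Phi$ is the standard normal distribution function. The lower limit of the rejection probability is then at least $\theta/2$. This exceeds $2\alpha$ for small $\theta$.

*Part (ii).* We may assume that the errors have mean zero. Let $n=4kp$. Give each column of $X$ exactly $k$ entries equal to $1$, $k$ entries equal to $-1$, and zeros elsewhere, with disjoint supports inside the first $n/2$ rows. Then $P_{ii}=1/(2k)$ on those rows, and $P_{ii}=0$ on the others.

Fix $k$ and $t\in(0,1)$, and let $p\to\infty$. Chebyshev's inequality gives $n(1-G_p^{-1}(t))=p+O(\sqrt p)$. The off-diagonal part of $\tilde\epsilon^\top P\tilde\epsilon$ has mean zero and variance $O(p)$. Therefore
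$$\|PY\|^2-(1-G_p^{-1}(t))\|Y\|^2=\frac1{4k}\sum_{i=1}^{n/2}\big(\tilde\epsilon_i^2-\tilde\epsilon_{i+n/2}^2\big)+O_P(\sqrt p).$$
The summands are i.i.d. and symmetric, with infinite variance. Their characteristic function $\varphi\ge0$ satisfies $(1-\varphi(s))/s^2\to\infty$ as $s\to0$, by Fatou's lemma. So $\varphi(s/\sqrt n)^{n/2}\to0$ for every $s\ne0$. It follows that the absolute value of the sum, divided by $\sqrt n$, diverges in probability.

By symmetry, the level-$t$ $F$-test therefore rejects with probability tending to $1/2$. Taking the ratio of these probabilities at $t=\alpha\alpha_0$ and $t=\alpha_0$ gives $\Pr(p_{\{0\}}\le\alpha\mid Y\in E)\to1$. Now let $k\to\infty$ sufficiently slowly, so that $h\to0$.

*Part (iii).* Take $\beta=0$ and $\tilde\epsilon=g+t(\mathbf 1_i+\mathbf 1_{i'})$, where $g$ is standard Gaussian and $\{i,i'\}$ is an independent uniform pair of positions. These errors are exchangeable. Let $t\to\infty$.

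If $\{i,i'\}$ is not a group, then $\|r(Y)\|^2/\|Y\|^2\to1/(2-4/n)>\lambda$, so the probability of selection tends to $0$. If $\{i,i'\}$ is group $j$, then the data have law $\Pr_{j,t}$ and the ratio tends to $0$. In that case the probability of selection tends to $1$, and $p_{\{0\}}\to0$.

The selective Type 1 error of any test is therefore $k^{-1}\sum_j\Pr_{j,t}(\text{reject}\mid Y\in E)+o(1)$. Since it is at most $\alpha$, the claim follows. ∎
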